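\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\def\C{$C^{\ast}$-}
\def\W{$W^{\ast}$-}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cP{{\cal P}}
\def\cQ{{\cal Q}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\cZ{{\cal Z}}
\def\BH{{\cal B}({\cal H})}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\id{{\rm id}}
\newcommand{\wt}{\mathbin{\overline{\otimes}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Can Quantum Systems Be Almost Operationally Independent?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the operational independence of two commuting von Neumann
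algebras on a separable Hilbert space obeys an all-or-nothing law if one of
them is injective. Either they generate their tensor product, and any two
operations on them can be performed jointly and exactly, or the worst-case
error of a joint performance is that of tossing a coin to decide which
operation to perform. We also prove that this law characterizes injectivity.
In quantum field theory we obtain a sharp trade-off between local state
preparation and disturbance for tangent regions.
\end{abstract}

\section{Introduction}

This paper determines how accurately operations on two quantum subsystems can
be performed together when the subsystems do not form a tensor product.

R\'edei and Summers \cite{RS} call two von Neumann algebras $\cN_1,\cN_2$
operationally \W independent if any two normal nonselective operations
$T_1,T_2$ on them are restrictions of a single such operation $T$ on a larger
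algebra. Their main result for von Neumann algebras concerns a stronger
notion, in which $T$ must also be a product, and must be faithful if
$T_1,T_2$ are. For commuting algebras on a separable Hilbert space, this
stronger notion holds exactly when $\cN_1\vee\cN_2$ is naturally isomorphic
to $\cN_1\wt\cN_2$. The faithfulness requirement is essential to their proof.

We drop both additional requirements, and we no longer ask that $T$ extend
$T_1$ and $T_2$. Instead we measure the distance between $T|_{\cN_i}$ and
$T_i$ by half the completely bounded norm, and add the two distances. The
least possible sum, in the worst case over $T_1,T_2$, is the {\em defect}
$\delta(\cN_1,\cN_2)$ (Definition \ref{defect}). Performing only one of the
two operations, chosen at random, shows that $\delta\le1$. There are two main
results.
\begin{itemize}
\item If one of the algebras is injective, then $\delta=0$ when the pair
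generates its tensor product, and $\delta=1$ in every other case
(Proposition \ref{main}). Thus any uniform improvement on the coin toss
already yields the conclusion of R\'edei and Summers. The algebras need not
be factors.
\item Every noninjective algebra with separable predual has a representation
and a commuting partner for which $\delta=0$, although the pair is not
operationally \W independent (Proposition \ref{converse}). So injectivity is
exactly the hypothesis which the first result requires.
\end{itemize}
The observable algebras of quantum mechanics are injective, and so are the
local algebras of quantum field theory under standard assumptions \cite{BDF}.

The earlier results known to us concern exact extensions. Exact local
preparability of states was related to the split property in
\cite{BDL,We,Sum90}; see \cite{Sum09} and, for a recent account,
\cite[Sect.~4.5]{vL}. R\'edei \cite{Red} raised the problem of determining
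the logical relations among the variants of operational independence, and
these variants were studied further in \cite{HJ,Kit}. Compatibility of
channels on general operator algebras is treated in \cite{Ku}. The use of the
completely bounded norm to quantify disturbance follows \cite{KSW}.

Section \ref{notions} fixes the independence notions, and Section \ref{cp}
collects what we need about completely positive maps and injective algebras.
The all-or-nothing law is proved in Section \ref{law} and its converse in
Section \ref{inj}. Section \ref{split} draws the consequences for the split
property and for quantum field theory.

\section{Notions of independence}\label{notions}

Unless stated otherwise, $\cN_1,\cN_2$ are commuting von Neumann algebras on
a separable Hilbert space $\cH$, and $\cN_1\vee\cN_2$ is the von Neumann
algebra they generate. The symbols $\odot$, $\otimes$, $\wt$ stand for the
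algebraic, the minimal \C, and the von Neumann tensor product. Our general
reference is \cite{Tak}. A {\em channel} is a normal, unit preserving,
completely positive map. The channels from an algebra to itself are the
normal nonselective operations of \cite{RS}. {\em Endomorphisms} are normal
and preserve the unit and the adjoint.

\begin{Definition}\label{prod}
The pair $(\cN_1,\cN_2)$ is {\em \W independent in the product sense} if
$XY\mapsto X\otimes Y$ extends to an isomorphism of $\cN_1\vee\cN_2$ onto
$\cN_1\wt\cN_2$.
\end{Definition}

This is the property used in the proofs of \cite{RS}. The definition there is
worded in terms of normal product extensions of normal states, and that
wording is weaker in general. Indeed, let $\cR$ be the hyperfinite II$_1$
factor on $L^2(\cR)$, and put
\begin{equation}\label{example}
\cN_1=\{X\oplus(X\otimes I):X\in\cR\},\qquad
\cN_2=\{Y\oplus(I\otimes Y):Y\in\cR'\}.
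\end{equation}
All normal product extensions exist, but
$\cN_1\vee\cN_2=\cB(L^2(\cR))\oplus(\cR\wt\cR')$.

\begin{Definition}[\cite{RS}]
Two von Neumann subalgebras $\cN_1,\cN_2$ of $\cN$, commuting or not, are
{\em operationally \W independent in $\cN$} if for all channels
$T_i:\cN_i\to\cN_i$ there is a channel $T:\cN\to\cN$ extending both. They are
so {\em in the product sense} if $T$ can be chosen to satisfy
$T(XY)=T_1(X)T_2(Y)$ for $X\in\cN_1$, $Y\in\cN_2$, and in addition to be
faithful whenever $T_1,T_2$ are.
\end{Definition}

\begin{Proposition}[\cite{RS}]\label{RS}
The pair $(\cN_1,\cN_2)$ is operationally \W independent in $\cN_1\vee\cN_2$
in the product sense exactly when it satisfies Definition \ref{prod}.
\end{Proposition}

We shall test Definition \ref{prod} by comparing representations. If $\rho$
is a representation of a \C algebra $\cA$, a functional is
{\em $\rho$-normal} if it has the form $\omega\circ\rho$ with $\omega$
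normal. These functionals form the norm closed space $z_\rho\cA^*$, where
$z_\rho\in\cA^{**}$ is the central support of $\rho$. This space is separable
if $\rho$ acts on a separable Hilbert space. We extend states and
representations normally to $\cA^{**}$, so that $\psi(z_\rho)$ is the weight
of the $\rho$-normal part of a state $\psi$. For any two states,
\begin{equation}\label{weight}
|\psi(z_\rho)-\psi'(z_\rho)|\le\tfrac12\|\psi-\psi'\|.
\end{equation}
Representations $\rho,\rho'$ are quasi-equivalent if $z_\rho=z_{\rho'}$ and
disjoint if $z_\rho z_{\rho'}=0$. In the second case every $\rho$-normal
state has distance $2$ from every $\rho'$-normal state.

A state on $\cN_1\otimes\cN_2$ is {\em binormal} if both its marginals are
normal. Its GNS representation is then normal on each of the two algebras,
and so the state is separately normal in its two arguments.

\section{Completely positive maps and injective algebras}\label{cp}

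By Stinespring's theorem, a channel from $\cN\subset\BH$ into $\BH$ has the
form $Z\mapsto V^*(Z\otimes I)V$ with an isometry $V$. In particular it
extends to a channel on $\BH$. A unit preserving completely positive map
which fixes a \C subalgebra pointwise is a bimodule map over that subalgebra.
For unit preserving completely positive maps $S,T$ with the same domain, put
$$D(S,T)=\tfrac12\|S-T\|_{cb}=\tfrac12\sup_n\|S_n-T_n\|\in[0,1],$$
where $S_n,T_n$ act entrywise on $n\times n$ matrices. This number measures
how well the two maps can be distinguished in one use, with the help of an
ancilla. On minimal tensor products one has
$\|\id\otimes(S-T)\|\le2D(S,T)$. See \cite{Pa} for these facts.

A von Neumann algebra $\cN\subset\BH$ is {\em injective} if it is the range
of a projection of norm one on $\BH$. Injectivity is an isomorphism invariant
and passes to commutants, corners and direct sums. We use the following parts
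of the structure theory.

\begin{Proposition}[{\cite{Co,EL}, \cite[Ch.~XV, XVI]{Tak}}]\label{connes}
Let $\cN$ be an injective von Neumann algebra on a separable Hilbert space.
\begin{enumerate}
\item $\cN$ is generated by an increasing sequence of finite dimensional
unital subalgebras. Almost all factors in its central decomposition are
injective.
\item The map $X\otimes X'\mapsto XX'$ extends to a representation of
$\cN\otimes\cN'$, which is isometric if $\cN$ is a factor.
\item If $\cN$ is finite, it is a direct sum of algebras $\cQ\wt\cZ$, where
$\cQ$ is a full matrix algebra or $\cR$, and $\cZ$ is $\CC$ or
$L^\infty[0,1]$.
\end{enumerate}
\end{Proposition}

\section{Approximate operational independence}\label{law}

We begin with an observation on exact extensions. It combines the module
argument of \cite{We}, \cite[Lemma 3.12]{Sum90} with that of \cite{Tak58},
and we claim no novelty for it.

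\begin{Proposition}\label{exact}
If $(\cN_1,\cN_2)$ is operationally \W independent in some $\cN$, then any
two normal states on $\cN_1,\cN_2$ have a normal product extension. If
$\cN_1\vee\cN_2$ is a factor and has a normal product state, then the pair is
\W independent in the product sense.
\end{Proposition}

\begin{proof}
Let $S_1$ extend $T_1$ and $\id_{\cN_2}$, and let $S_2$ extend $\id_{\cN_1}$
and $T_2$. The bimodule property gives
$S_1S_2(XY)=S_1(XT_2(Y))=T_1(X)T_2(Y)$. Take $T_i=\phi_i(\cdot)I$ and compose
$S_1S_2$ with any normal state.

If $\cN_1\vee\cN_2$ is a factor, so are $\cN_1$ and $\cN_2$. The natural
representations of their maximal \C tensor product on $\cH$ and on
$\cH\otimes\cH$ are then factorial. A normal product state is normal for
both, so they are quasi-equivalent.
\end{proof}

We now allow errors.

\begin{Definition}\label{defect}
The {\em defect} of the pair $(\cN_1,\cN_2)$ is
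$$\delta(\cN_1,\cN_2)=\sup_{T_1,T_2}\ \inf_T\
\big[D(T|_{\cN_1},T_1)+D(T|_{\cN_2},T_2)\big],$$
where $T_i:\cN_i\to\cN_i$ and $T:\cN_1\vee\cN_2\to\BH$ run through all
channels.
\end{Definition}

The map $T$ need not leave either algebra invariant, and every channel on an
intermediate algebra $\cN_1\vee\cN_2\subset\cN\subset\BH$ is admitted by
restriction. If $\widehat T_i$ extends $T_i$ to $\BH$, the two errors of the
coin toss $\lambda\widehat T_1+(1-\lambda)\widehat T_2$ are at most
$1-\lambda$ and $\lambda$. Hence $\delta\le1$.

\begin{Proposition}[All-or-nothing law]\label{main}
Let $\cN_1,\cN_2$ be commuting von Neumann algebras on a separable Hilbert
space, at least one of them injective. The following are equivalent.
\begin{enumerate}
\item The pair is \W independent in the product sense.
\item It is operationally \W independent in $\cN_1\vee\cN_2$ in the product
sense.
\item It is operationally \W independent in some $\cN\subset\BH$.
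\item $\delta(\cN_1,\cN_2)=0$.
\item $\delta(\cN_1,\cN_2)<1$.
\end{enumerate}
\end{Proposition}

The proof needs two further propositions. Until it is complete, $\cN_1$ is
injective, $\cA=\cN_1\otimes\cN_2$, and $\sigma$ is the spatial
representation of $\cA$ on $\cH\otimes\cH$. By Proposition \ref{connes}(2),
$\pi(X\otimes Y)=XY$ defines a representation of $\cA$ on $\cH$. Statement
(1) says that $z_\pi=z_\sigma$.

The first proposition extracts an exactly normal component from an
approximate extension. Averaging an approximate intertwiner over an injective
algebra is familiar from perturbation theory \cite{Ch}. The point here is
that the loss is only the sum of the two errors.

\begin{Proposition}\label{estimate}
Let $\alpha$ be an endomorphism of $\cN_1$, and let $T_2:\cN_2\to\cN_2$ and
$T:\cN_1\vee\cN_2\to\BH$ be channels. Put $\eps_1=D(T|_{\cN_1},\alpha)$ and
$\eps_2=D(T|_{\cN_2},T_2)$. For every normal state $\omega$ on $\BH$, the
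state $\psi=\omega\circ\pi\circ(\alpha\otimes T_2)$ satisfies
$$\psi(z_\pi)\ge1-\eps_1-\eps_2 .$$
\end{Proposition}

\begin{proof}
Write $T=V^*\rho(\cdot)V$, where $\rho$ is a normal representation of
$\cN_1\vee\cN_2$ on $\cK$ and $V:\cH\to\cK$ is an isometry. Let
$\gamma(X)=\alpha(X)\oplus\rho(X)$ for $X\in\cN_1$. Take finite dimensional
algebras $\cF_n$ as in Proposition \ref{connes}(1), and let $E$ be a
pointwise $\sigma$-weak cluster point of the Haar averages
$$Z\mapsto\int_{U(\cF_n)}\gamma(u)^*Z\gamma(u)\,du,
\qquad Z\in\cB(\cH\oplus\cK).$$
Then $E$ is a conditional expectation onto $\gamma(\cN_1)'$. This algebra
contains the projections onto $\cH$ and $\cK$, so $E$ preserves the four
corners of $\cB(\cH\oplus\cK)$. We regard operators between $\cH$ and $\cK$
as elements of these corners. The operator $W=E(V):\cH\to\cK$ satisfies
$\rho(X)W=W\alpha(X)$ for $X\in\cN_1$.

We first show that
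\begin{equation}\label{WW}
W^*W\ge(1-\eps_1)I .
\end{equation}
Consider a convex combination
$W_0=\sum_{i=1}^n\lambda_i\rho(u_i)^*V\alpha(u_i)$ with unitaries
$u_i\in\cN_1$. The column $C=(\sqrt{\lambda_i}\,u_i)_i$ is an isometry, so
$P=CC^*$ is a projection in $M_n(\cN_1)$. With $\alpha$ applied entrywise,
$$W_0^*W_0=\alpha(C)^*T_n(P)\alpha(C),\qquad
I=\alpha(C)^*\alpha_n(P)\alpha(C).$$
Both $T$ and $\alpha$ preserve the unit, so
$$\|T_n(P)-\alpha_n(P)\|=\tfrac12\|(T_n-\alpha_n)(2P-I)\|\le\eps_1 .$$
Thus $W_0^*W_0\ge(1-\eps_1)I$. Now $W$ lies in the weak closure of the convex
set of all such $W_0$, hence in its strong closure. This proves (\ref{WW}).

Next put $S=E\circ T|_{\cN_2}$, a unit preserving completely positive map
from $\cN_2$ into $\alpha(\cN_1)'\subset\BH$. Since $E$ fixes
$\cN_2\subset\alpha(\cN_1)'$, we have $D(S,T_2)\le\eps_2$. The algebra
$\alpha(\cN_1)$ is injective, so $\mu_\alpha(X\otimes X')=\alpha(X)X'$
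defines a representation of $\cN_1\otimes\alpha(\cN_1)'$. Therefore
$\psi'=\omega\circ\mu_\alpha\circ(\id\otimes S)$ is a state on $\cA$ with
$\|\psi'-\psi\|\le2\eps_2$.

For $Y\in\cN_2$, both $\rho(Y)$ and $W$ lie in the range of $E$. Hence
$$S(Y)-W^*\rho(Y)W=E\big((V-W)^*\rho(Y)(V-W)\big).$$
The right side is a completely positive map from $\cN_2$ into
$\alpha(\cN_1)'$. It follows that $\psi'$ dominates the positive functional
$$X\otimes Y\mapsto\omega\big(\alpha(X)W^*\rho(Y)W\big)
=\omega\big(W^*\rho(XY)W\big).$$
This functional is $\pi$-normal, and its norm is at least $1-\eps_1$ by
(\ref{WW}). So $\psi'(z_\pi)\ge1-\eps_1$, and (\ref{weight}) finishes the
proof.
\end{proof}

Proposition \ref{estimate} will produce normal product states. By
(\ref{example}) this is not enough: we must also exclude summands of $\pi$
which are disjoint from $\sigma$. This is where separability enters, through
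Baire category arguments of the kind used to prove automatic continuity.

\begin{Proposition}\label{baire}
Let $\Sigma$ be the set of states $\omega\circ\pi\circ(\alpha\otimes\id)$,
where $\omega$ is a normal state on $\BH$ and $\alpha$ an endomorphism of
$\cN_1$. If $\Sigma$ is norm separable, then $z_\pi\le z_\sigma$.
\end{Proposition}

\begin{proof}
The hypothesis passes to the pair $(\cN_1p,\cN_2p)$ for any central
projection $p$ of $\cN_1\vee\cN_2$. Indeed, $\cN_1p$ is isomorphic to a
direct summand of $\cN_1$, so its endomorphisms lift to $\cN_1$, and the
quotient map $\cA\to\cN_1p\otimes\cN_2p$ has an isometric adjoint.

Suppose the conclusion fails. Cutting down by a suitable nonzero
$p\le\pi(I-z_\sigma)$, we may assume that $\pi$ and $\sigma$ are disjoint,
that the center $\cZ$ of $\cN_1$ is $\CC$ or $L^\infty[0,1]$, and that
$\cN_1$ is either properly infinite or of the form $\cQ\wt\cZ$ in Proposition
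\ref{connes}(3).

\smallskip\noindent{\em Step 1: tracial infinite products.}
Let $\cP=\overline{\bigotimes}_{k\ge1}(\cP_k,\tau_k)$, where each $\cP_k$ is
$\CC^2$ or a full matrix algebra (possibly $\CC$), with its uniform tracial
state $\tau_k$. Choose a finite group $G_k$ of automorphisms of $\cP_k$ whose
average is $\tau_k(\cdot)I$. The flip, respectively the conjugations by the
Weyl matrices, will do. The compact group $G=\prod_kG_k$ acts continuously on
$\cP$. Let $\psi$ be a binormal state on $\cP\otimes\cN_2$ such that the
states $\psi_g=\psi\circ(g\otimes\id)$ form a norm separable set. We claim
that $\psi$ is normal on $\cP\wt\cN_2$.

The map $g\mapsto\psi_g$ is weak$^*$ continuous. Given $\eps>0$, the group is
therefore covered by countably many closed sets
$\{g:\|\psi_g-\psi_{g_j}\|\le\eps\}$. By Baire's theorem one of them contains
a coset $G^{(n)}g$ of some subgroup $G^{(n)}=\prod_{k>n}G_k$. For
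$h\in G^{(n)}$ this gives
$$\|\psi_h-\psi\|=\|\psi_{hg}-\psi_g\|\le2\eps .$$
Averaging over $G^{(n)}$ yields
$\|\psi\circ(E_n\otimes\id)-\psi\|\le2\eps$, where $E_n$ is the trace
preserving expectation onto $\cP_1\otimes\dots\otimes\cP_n$. But
$\psi\circ(E_n\otimes\id)$ is a finite sum of products of normal functionals.
The claim follows.

If $\cN_1=\cQ\wt\cZ$, then $\cN_1$ itself has the form $\cP$. The claim shows
that every $\pi$-normal state is $\sigma$-normal, contrary to disjointness.
From now on $\cN_1$ is properly infinite.

\smallskip\noindent{\em Step 2: every binormal state $\theta$ on
$\cN_1\otimes\cN_1'$ satisfies $\theta|_\cA\in\Sigma$.}
Let $(\cK,\kappa,\eta)$ be the GNS triple of $\theta$. The space $\cK$ is
separable, because $\kappa$ is normal on both algebras. The faithful normal
representation $X'\mapsto\kappa(I\otimes X')\oplus X'$ of $\cN_1'$ has a
properly infinite commutant, since that commutant contains a unital copy of
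$\cN_1$. The same holds for the identity representation of $\cN_1'$. Two
faithful normal representations on separable spaces with properly infinite
commutants are unitarily equivalent \cite[Sect.~V.3]{Tak}. So there is a
unitary $U:\cK\oplus\cH\to\cH$ with
$U(\kappa(I\otimes X')\oplus X')U^*=X'$. Then
$\alpha(X)=U(\kappa(X\otimes I)\oplus X)U^*$ is an endomorphism of $\cN_1$,
and $\theta(X\otimes Y)=\langle U\eta,\alpha(X)YU\eta\rangle$.

\smallskip\noindent{\em Step 3: the center.}
Decompose $\cH=\int^\oplus\cH_x\,dx$ over $\cZ$. Each measurable field $\xi$
of unit vectors defines a normal conditional expectation
$E_\xi:\cN_1\to\cZ$ by $E_\xi(X)(x)=\langle\xi_x,X(x)\xi_x\rangle$. We claim
that for every normal state $\omega$ on $\BH$, the restriction of
$\omega\circ\pi$ to $\cZ\otimes\cN_2$ is normal on $\cZ\wt\cN_2$.

This is trivial for $\cZ=\CC$. Otherwise $\cZ$ has the form $\cP$ of Step 1.
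For $g\in G$, the state $X\otimes X'\mapsto\omega(g(E_\xi(X))X')$ is binormal
on $\cN_1\otimes\cN_1'$. By Step 2 the restrictions of these states to
$\cZ\otimes\cN_2$ form a separable set, and Step 1 applies.

\smallskip\noindent{\em Step 4: two representations with the same kernel.}
On $\cN_1\odot\cN_1'$ define
$$\mu_0(X\otimes X')=XX',\qquad
\mu_1(X\otimes X')=\int^\oplus X(x)\otimes X'(x)\,dx ,$$
where $\mu_1$ acts on $\int^\oplus\cH_x\otimes\cH_x\,dx$. Proposition
\ref{connes}(2), applied in almost every fiber, gives
$\|\mu_0(b)\|=\|\mu_1(b)\|$ for all $b$. So $\mu_0,\mu_1$ extend to
representations of $\cN_1\otimes\cN_1'$ with the same kernel. Both are normal
on each of the two algebras.

The $\mu_0$-normal states restrict to $\pi$-normal states on $\cA$. The
$\mu_1$-normal states restrict to $\sigma$-normal states. To see the latter,
take $\eta\in\cH$ and a field $\xi$ of unit vectors. The vector
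$\int^\oplus\xi_x\otimes\eta_x\,dx$ induces on $\cA$ the functional
$X\otimes Y\mapsto\langle\eta,E_\xi(X)Y\eta\rangle$, which is $\sigma$-normal
by Step 3. These vectors are total, so $(\mu_1|_\cA)(z_\sigma)=I$.

\smallskip\noindent{\em Step 5: the contradiction.}
Let $\cS$ be the set of binormal states on $\cN_1\otimes\cN_1'$ which vanish
on the common kernel. Let $\cS_i\subset\cS$ be the convex set of
$\mu_i$-normal states. Each $\cS_i$ is weak$^*$ dense in $\cS$, because the
normal states of a faithful representation of a \C algebra are weak$^*$ dense
in its state space.

Choose $\sigma$-weakly dense sequences in the unit balls of $\cN_1$ and
$\cN_1'$, and let $(b_k)$ enumerate the tensor products of their terms. The
map
$$j(\theta)=\big(\theta|_{\cN_1},\ \theta|_{\cN_1'},\
(2^{-k}\theta(b_k))_k\big)\in(\cN_1)_*\oplus(\cN_1')_*\oplus\ell^1$$
is affine and injective on $\cS$, and continuous from the weak$^*$ to the
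weak topology. Give $\cS$ the metric $\|j(\theta)-j(\theta')\|$. By Mazur's
theorem, $\cS_0$ and $\cS_1$ are dense in this metric.

If $(\theta_n)$ is a Cauchy sequence, its marginals converge in norm. Every
weak$^*$ cluster point $\theta$ therefore lies in $\cS$ and satisfies
$j(\theta)=\lim j(\theta_n)$. As $j$ is injective, there is only one cluster
point. Thus $\cS$ is complete, and metric convergence implies weak$^*$
convergence.

Let $(\psi_k)$ be dense in $\Sigma$. The sets
$\{\theta\in\cS:\|\theta|_\cA-\psi_k\|\le\frac12\}$ are closed, and they
cover $\cS$ by Step 2. One of them has an interior point, and so meets both
$\cS_0$ and $\cS_1$. By Step 4 we obtain a $\pi$-normal state and a
$\sigma$-normal state at distance at most $1$. This contradicts disjointness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Proposition \ref{RS} gives (1)$\Rightarrow$(2), and
(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) are immediate. Assume (5)
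and put $c=1-\delta(\cN_1,\cN_2)>0$. By Proposition \ref{estimate},
\begin{equation}\label{c}
\big(\omega\circ\pi\circ(\alpha\otimes T_2)\big)(z_\pi)\ge c
\qquad\mbox{for all }\omega,\alpha,T_2 .
\end{equation}

Take $T_2=\id$. In the representation $\pi\circ(\alpha\otimes\id)$, the
projection $z_\pi$ has expectation at least $c$ in every unit vector, so it
is mapped to $I$. Hence all states in $\Sigma$ are $\pi$-normal, and $\Sigma$
is separable. Proposition \ref{baire} gives $z_\pi\le z_\sigma$.

Now take $\alpha=\id$ and $T_2=\phi_2(\cdot)I$. By (\ref{c}), the projection
$q=\sigma(z_\pi)$ satisfies $(\phi_1\otimes\phi_2)(q)\ge c$ for all normal
states $\phi_1,\phi_2$. The center of $\cN_1\wt\cN_2$ is the tensor product
of the two centers, so $q$ is an indicator function on a product of
probability spaces. The integral of $q-c$ is nonnegative over every
measurable rectangle, hence over every measurable set. So $q=I$, that is,
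$z_\sigma\le z_\pi$.
\end{proof}

In particular, the pair (\ref{example}) has defect $1$, although all its
normal product states exist. We close the section by showing that neither of
the standing assumptions can be omitted.

For separability, let $\cN_1=\cN_2=L^\infty[0,1]$ act in the direct sum of
the GNS representations of all binormal states on $\cN_1\otimes\cN_2$. The
normal states of $\cN_1\vee\cN_2$ are then exactly the binormal states.
Composition with $T_1\otimes T_2$ preserves this set, so $T_1\otimes T_2$
extends to a channel on $\cN_1\vee\cN_2$, and (3) holds. But (1) fails,
because the binormal state $f\otimes g\mapsto\int_0^1fg$ is not normal on
$L^\infty([0,1]^2)$.

For commutativity, choose noncommuting projections $P,Q\in M_2$. For
$X\in M_2$, write $X^{(k)}$ for its copy in the $k$-th factor of
$M_2^{\otimes4}$. In $M_2\otimes M_2^{\otimes4}$ put
\begin{align*}
\cN_1&=\{P\otimes X^{(1)}+(I-P)\otimes X^{(2)}:X\in M_2\},\\
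\cN_2&=\{Q\otimes Y^{(3)}+(I-Q)\otimes Y^{(4)}:Y\in M_2\}.
\end{align*}
The commutator of the displayed elements is
$[P,Q]\otimes(X^{(1)}-X^{(2)})(Y^{(3)}-Y^{(4)})$, so the algebras do not
commute. Yet $\id\otimes T_1\otimes T_1\otimes T_2\otimes T_2$ is a product
extension of $T_1$ and $T_2$, and it is faithful if they are. These
properties survive composition with the trace preserving expectation onto
$\cN_1\vee\cN_2$, so (2) holds. Thus operational independence does not imply
commutativity, as Summers expected \cite[Sect.~3]{Sum09}.

\section{Operational independence and injectivity}\label{inj}

We now show that Proposition \ref{main} fails for every noninjective algebra.
Starting from a tensor product, we rotate the second algebra infinitely
often. The rotations move that algebra by summable amounts in the completely
bounded norm, but each creates a fixed amount of correlation with the first.

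The rotations come from splitting a sum over free generators into a row and a
column. This device is taken from the work of Haagerup and Pisier
\cite{HP,Pi}, and is related to the deformations of free group
representations in \cite{PS}. Call a finite family $(x_i)$
{\em $\eps$-small in} a von Neumann algebra $\cE$ if $x_i=r_i+c_i$ with
$r_i,c_i\in\cE$ and
$$\Big\|\sum r_ir_i^*\Big\|\le\eps^2,\qquad
\Big\|\sum c_i^*c_i\Big\|\le\eps^2 .$$
A bar denotes the conjugate operator on the conjugate Hilbert space.

\begin{Proposition}[{\cite[Lemma 2.2]{Ha}, \cite{Pi}}]\label{HaPi}
\noindent
\begin{enumerate}
\item A finite noninjective von Neumann algebra contains unitaries
$u_1,\dots,u_n$ and a central projection $p\ne0$ such that
$\|\sum pu_i\otimes\overline{pu_i}\|<n$.
\item A finite family in $\BH$ with $\|\sum x_i\otimes\bar x_i\|<\eps^2$ is
$\eps$-small in $\BH$.
\end{enumerate}
\end{Proposition}

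The second statement follows from Pisier's identification of
$\|\sum x_i\otimes\bar x_i\|^{1/2}$ with the complex interpolation norm
halfway between the row and the column norm. We need a version of Proposition
\ref{HaPi} which covers all types and is witnessed by a prescribed vector.

\begin{Proposition}\label{witness}
Let $\cM$ have no nonzero injective direct summand, and let $\cL$ be a II$_1$
factor. Suppose they act in standard form on separable spaces $\cH$ and
$\cK$, and put $\cQ=\cM\wt\cL$. For every unit vector $\xi\in\cH\otimes\cK$
and every $\eps>0$ there are finitely many selfadjoint $b_j\in\cQ$,
$a_j\in\cQ'$, and operators $r_j\in(I\otimes\cL)'$, such that
$$\sum a_j^2\le I,\qquad\sum b_j^2\le I,\qquad
\sum\langle\xi,a_jb_j\xi\rangle\ge\tfrac12,$$
$$a_j=r_j+r_j^*,\qquad\Big\|\sum r_jr_j^*\Big\|\le\eps^2 .$$
\end{Proposition}

\begin{proof}
Let $J=J_\cM\otimes J_\cL$ be the modular conjugation. There are a vector
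$\xi_+$ in the natural cone and a partial isometry $w\in\cQ'$ with
$\xi=w\xi_+$ and $w^*\xi=\xi_+$. Choose a cyclic and separating unit vector
$\eta$ in the cone with $\|\eta-\xi_+\|\le0.02$. Let $\phi$ be its state on
$\cQ$ and $\Delta$ its modular operator. Put $\cD=\BH\wt\cL$ and
$\cE=\cD\wt\cB(L^2(\RR))$.

Let $h$ be multiplication by the variable on $L^2(\RR)$. Let
$\cC_\phi\subset\cE$ consist of the elements of $\cQ\wt\cB(L^2(\RR))$ which
commute with all $\Delta^{it}\otimes e^{ith}$. Up to a Fourier transform,
$\cC_\phi$ is the crossed product of $\cQ$ by the modular group, that is, its
continuous core. Cores are semifinite, and the algebras $\cC_\phi$ for
different faithful normal states are conjugate by unitaries in
$\cQ\wt\cB(L^2(\RR))$, given by the Connes cocycles
\cite[Sect.~X.1, XII.1]{Tak}.

\smallskip\noindent{\em Step 1: small families in the core.}
Call a projection $f\in\cC_\phi$ {\em good} if there is a finite family
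$(x_i)$ in $\cC_\phi$ which is $\eps$-small in $f\cE f$ and satisfies
$\sum x_i^*x_i=\sum x_ix_i^*=f$. Goodness is preserved by equivalence in
$\cC_\phi$ and by finite orthogonal sums. We claim that every nonzero
projection $f\in\cC_\phi$ dominates a nonzero good one.

The claim is invariant under conjugation by unitaries of $\cE$. So for its
proof we may replace $\phi$ by the product of a faithful normal state on
$\cM$ with the trace of $\cL$. Then $\cC_\phi=\widetilde\cM\wt\cL$, where
$\widetilde\cM$ is the core of $\cM$.

No nonzero corner of $\widetilde\cM$ is injective. Otherwise the largest
injective summand $z\widetilde\cM$ would be nonzero. Its unit $z$ is
invariant under the dual action, so it is a central projection of $\cM$. Then
$z\cM$ is the fixed point algebra of an action of $\RR$ on an injective
algebra. Averaging with an invariant mean shows that $z\cM$ is injective,
contrary to assumption.

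By semifiniteness, a nonzero subprojection of $f$ is equivalent to some
$f'\le p_0\otimes I$, with $p_0\in\widetilde\cM$ finite. In
$p_0\widetilde\cM p_0\wt\cL$, the center valued trace of $f'$ dominates
$\lambda p_1\otimes I$ for some $0<\lambda\le1$ and some nonzero central
projection $p_1$ of $p_0\widetilde\cM p_0$. If $q\in\cL$ is a projection of
trace $\lambda$, then $p_1\otimes q$ is equivalent to a subprojection of $f$.

Apply Proposition \ref{HaPi}(1) to $p_1\widetilde\cM p_1$, and let $(x_i)$ be
the family of all products $n^{-m/2}pu_{i_1}\cdots u_{i_m}$. Then
$\sum x_i^*x_i=\sum x_ix_i^*=p$, and $\|\sum x_i\otimes\bar x_i\|<\eps^2$ for
large $m$. By Proposition \ref{HaPi}(2), the family $(x_i\otimes q)$ is
$\eps$-small in $\cE$. Compressing its decomposition by $p\otimes q$ shows
that $p\otimes q$ is good. This proves the claim.

\smallskip\noindent{\em Step 2: return to $\cQ$.}
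Let $v_m(s)=e^{2\pi ims}$, $m\in\mathbb Z$, be the Fourier basis of
$L^2[0,1]\subset L^2(\RR)$. By Step 1, the projection
$I\otimes1_{[0,1]}(h)\in\cC_\phi$ is an orthogonal sum of good projections.
It therefore dominates a good projection $f$ with
$\|f(\eta\otimes v_0)\|^2>0.9$. Let $(x_i)$ be a family belonging to $f$.

For $x\in\cE$, let $x^{lm}\in\cD$ be its matrix element between $v_l$ and
$v_m$. Since $x_i\in\cC_\phi$,
\begin{equation}\label{cov}
\Delta^{it}x_i^{lm}\Delta^{-it}=(e^{-ith}x_ie^{ith})^{lm}.
\end{equation}
At $t=2\pi$ the right side is $x_i^{l+1,m+1}$, so $\|x_i^{lm}\eta\|$ depends
only on $i$ and $l-m$. Also, $0\le h\le1$ on $L^2[0,1]$. So (\ref{cov}) shows
that $t\mapsto\Delta^{it}x_i^{lm}\eta$ extends to an entire function bounded
by $\|x_i\|e^{|{\rm Im}\,t|}$. Hence $x_i^{lm}\eta$ lies in the spectral
subspace of $\Delta$ for $[e^{-1},e]$.

For an integer $N\ge1$, let $(y_k)$ be the family of all $N^{-1/2}x_i^{lm}$
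with $1\le l,m\le N$. Every $x\in\cE$ satisfies
$$\sum_{l=1}^N(x^{lm})^*x^{lm}\le(x^*x)^{mm},\qquad
\sum_{m=1}^Nx^{lm}(x^{lm})^*\le(xx^*)^{ll}.$$
Applied to the $x_i$, these inequalities give $\sum y_k^*y_k\le I$ and
$\sum y_ky_k^*\le I$. Applied to the two parts of the decomposition of the
$x_i$, they show that $(y_k)$ is $\eps$-small in $\cD$. Moreover, as
$N\to\infty$,
$$\sum_k\|y_k\eta\|^2=\sum_i\sum_{|d|<N}\Big(1-\frac{|d|}N\Big)
\|x_i^{d0}\eta\|^2\ \longrightarrow\ \|f(\eta\otimes v_0)\|^2>0.9 .$$
For large $N$ we conclude that
\begin{equation}\label{corr}
\sum_k\langle\eta,y_kJy_kJ\eta\rangle
=\sum_k\langle y_k\eta,\Delta^{1/2}y_k\eta\rangle\ge0.9\,e^{-1/2}>0.54 .
\end{equation}

\smallskip\noindent{\em Step 3: selfadjoint operators.}
Let $(b_j)$ list the real and imaginary parts of the $y_k$. By the
parallelogram identity, $\sum b_j^2=\frac12\sum(y_k^*y_k+y_ky_k^*)\le I$, and
$\sum\langle\eta,b_jJb_jJ\eta\rangle$ equals the left side of (\ref{corr}).
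If $y=r+c$, then ${\rm Re}\,y=d+d^*$ and ${\rm Im}\,y=d'+d'^*$, where
$$d=\frac{r+c^*}2,\qquad d'=\frac{r-c^*}{2i},\qquad
dd^*+d'd'^*=\frac{rr^*+c^*c}2 .$$
So $b_j=d_j+d_j^*$ with $d_j\in\cD$ and $\|\sum d_jd_j^*\|\le\eps^2$.

Put $a_j=wJb_jJw^*$ and $r_j=wJd_jJw^*$. Since
$J\cD J=(I\otimes\cL)'\supset\cQ'$, these operators lie in the required
algebras, and they obey the required bounds. Finally
$\|\sum b_jJb_jJ\|\le1$, so
$$\sum\langle\xi,a_jb_j\xi\rangle=\sum\langle\xi_+,b_jJb_jJ\xi_+\rangle
\ge0.54-2\|\eta-\xi_+\|\ge\tfrac12 .\qedhere$$
\end{proof}

\begin{Proposition}\label{converse}
Let $\cM$ be a noninjective von Neumann algebra with separable predual. There
are a copy $\cN_1$ of $\cM$ and a II$_1$ factor $\cN_2$, commuting on a
separable Hilbert space, such that $\delta(\cN_1,\cN_2)=0$ but the pair is
not operationally \W independent in any algebra. If $\cM$ has no nonzero
injective summand, the pair can be chosen to have no normal product state.
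\end{Proposition}

\begin{proof}
Assume first that $\cM$ has no nonzero injective summand, and let it act in
standard form on $\cH$.

Let $\cF$ be the full Fock space over $\ell^2$, with vacuum $\Omega$ and left
creation operators $\ell_j$. Let $s_j$ be the sum of the $j$-th right
creation operator and its adjoint. The $s_j$ generate a II$_1$ factor $\cL$
with cyclic trace vector $\Omega$, and they commute with all
$\ell_i+\ell_i^*$ \cite{VDN}. The creation operators are isometries with
orthogonal ranges, so
\begin{equation}\label{fock}
\Big\|\sum c_j\otimes\ell_j\Big\|^2=\Big\|\sum c_j^*c_j\Big\|
\end{equation}
for all operators $c_j$, and likewise for the right creation operators.

Let $\cL_\infty$ be the tensor product of copies of $\cL$ indexed by
$0,1,2,\dots$, acting on $\cF_\infty=\bigotimes_{k\ge0}(\cF,\Omega)$. Let
$\cL_k$ be generated by the copies $0,\dots,k$. Put
$\cK=\cH\otimes\cF_\infty$, and let $\cK_k\subset\cK$ be the subspace on
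which all copies beyond the $k$-th are in the vacuum. Write $\sigma$ for the
spatial representation of $\cM\otimes\cL_\infty$ on $\cK$. Choose unit
vectors $\zeta_k\in\cK_{k-1}$, $k\ge1$, such that every unit vector of $\cK$
is the limit of a subsequence.

\smallskip\noindent{\em Step 1: the rotations.}
We construct unitaries $W_k$ which commute with $\cM$ and act only on $\cH$
and the copies $0,\dots,k$. Put $W_0=I$. Given $W_{k-1}$ and a number
$0<\eps_k\le2^{-k}$, to be specified below, apply Proposition \ref{witness}
to $\cM\wt\cL_{k-1}$, the vector $\xi=W_{k-1}\zeta_k\in\cK_{k-1}$, and
$\eps_k$. With the Fock operators acting on the $k$-th copy, define
$$G=\sum a_j\otimes(\ell_j-\ell_j^*),\qquad
G_0=\sum(r_j-r_j^*)\otimes(\ell_j+\ell_j^*),\qquad
B=\sum b_j\otimes s_j .$$
Both $G$ and $G_0$ are skew-adjoint. The first commutes with $\cM$, and the
second with $\cL_\infty$. By (\ref{fock}), $\|G\|\le2$, $\|B\|\le2$ and
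$$\|G-G_0\|=2\Big\|\sum(r_j^*\otimes\ell_j-r_j\otimes\ell_j^*)\Big\|
\le4\eps_k .$$
Put $W_k=e^{G/32}W_{k-1}$, and $\theta_k(Y)=W_k^*YW_k$ for $Y\in\cL_\infty$.
The unitary $e^{G/32}$ is within $\eps_k$ of $e^{G_0/32}\in\cL_\infty'$.
Hence
\begin{equation}\label{cauchy}
\|\theta_k-\theta_{k-1}\|_{cb}\le2\eps_k .
\end{equation}

Now consider $F(t)=\langle e^{tG}\xi,Be^{tG}\xi\rangle$. The $k$-th copy is
in the vacuum in $\xi$, and $\ell_j\Omega=s_j\Omega$ are orthonormal vectors
orthogonal to $\Omega$. Therefore
$$F(0)=0,\qquad F'(0)=2\sum\langle a_j\xi,b_j\xi\rangle\ge1,\qquad
|F''|\le4\|G\|^2\|B\|\le32 .$$
It follows that $\langle W_k\zeta_k,BW_k\zeta_k\rangle=F(1/32)\ge1/64$.

The normal conditional expectation which traces out the $k$-th copy of $\cL$
annihilates $B$. By Kaplansky's theorem, approximate $B$ strongly by
selfadjoint elements of $\cM\odot\cL_k$ of norm at most $2$, and subtract
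their conditional expectations. This yields a selfadjoint
$B_k\in\cM\odot\cL_k$ with
\begin{equation}\label{test}
\|B_k\|\le4,\qquad
\langle W_k\zeta_k,B_kW_k\zeta_k\rangle\ge\tfrac1{100},\qquad
\langle\zeta,B_k\zeta\rangle=0\quad(\zeta\in\cK_{k-1}).
\end{equation}

Define $\pi_k=W_k^*\sigma(\cdot)W_k$, so that
$\pi_k(X\otimes Y)=X\theta_k(Y)$. The earlier $B_l$ are finite sums of
elementary tensors. By (\ref{cauchy}) we can therefore choose $\eps_k$ in
advance so small that
\begin{equation}\label{keep}
\|\pi_k(B_l)-\pi_{k-1}(B_l)\|\le2^{-k}/200\qquad(l<k).
\end{equation}

\smallskip\noindent{\em Step 2: the limit has defect zero.}
By (\ref{cauchy}), the $\theta_k$ converge in the completely bounded norm to
a normal isometric $*$-homomorphism $\theta$ whose range commutes with $\cM$.
Put $\cN_1=\cM\otimes I$ and $\cN_2=\theta(\cL_\infty)$.

Let $T_1,T_2$ be channels on $\cM,\cL_\infty$, and extend $T_1\wt T_2$ to a
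channel $\widehat T$ on $\cB(\cK)$. The channel
$T(Z)=W_k^*\widehat T(W_kZW_k^*)W_k$ agrees with $T_1$ on $\cN_1$ and
satisfies $T\theta_k=\theta_kT_2$. Consequently
$$D(T|_{\cN_2},\theta T_2\theta^{-1})\le\|\theta-\theta_k\|_{cb}.$$
The right side tends to $0$, so $\delta(\cN_1,\cN_2)=0$.

\smallskip\noindent{\em Step 3: the limit has no normal product state.}
The $\pi_k$ converge pointwise in norm to a representation $\pi$ of
$\cM\otimes\cL_\infty$ with $\pi(X\otimes Y)=X\theta(Y)$. By (\ref{test}) and
(\ref{keep}),
\begin{equation}\label{stay}
\langle\zeta_k,\pi(B_k)\zeta_k\rangle\ge\tfrac1{200}\qquad\mbox{for all }k .
\end{equation}
On the other hand, $\bigcup_k\cK_k$ is dense in $\cK$, so (\ref{test}) gives
$\psi(B_k)\to0$ for every $\sigma$-normal state $\psi$.

A normal product state on $\cN_1\vee\cN_2$ would define a state which is both
$\pi$-normal and $\sigma$-normal. Then $\pi(z_\sigma)\ne0$, and a unit vector
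$\zeta$ in the range of this projection would satisfy
$\langle\zeta,\pi(B_k)\zeta\rangle\to0$. As a subsequence of $(\zeta_k)$
converges to $\zeta$, this contradicts (\ref{stay}). By Proposition
\ref{exact}, the pair is not operationally \W independent in any algebra.

\smallskip
In general $\cM=\cM_0\oplus\cM_1$, where $\cM_0\subset\cB(\cH_0)$ is
injective and $\cM_1\ne0$ has no nonzero injective summand. Carry out the
construction for $\cM_1$, and add the spatial representation of $\cM_0$ and
$\cL_\infty$ on $\cH_0\otimes\cF_\infty$. Step 2 applies with the unitaries
$I\oplus W_k$. By Step 3, a normal state of $\cM$ supported on $\cM_1$ has no
normal product extension, and Proposition \ref{exact} applies again.
\end{proof}

Propositions \ref{main} and \ref{converse} together give an operational
characterization of injectivity.

\begin{Proposition}
For a von Neumann algebra $\cM$ with separable predual the following are
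equivalent. In (2) and (3), $(\cN_1,\cN_2)$ runs through all commuting pairs
on separable Hilbert spaces with $\cN_1\simeq\cM$.
\begin{enumerate}
\item $\cM$ is injective.
\item Every such pair with $\delta<1$ is \W independent in the product sense.
\item Every such pair with $\delta=0$ is operationally \W independent in
$\cN_1\vee\cN_2$.
\end{enumerate}
\end{Proposition}

One question about exact extensions is not settled here. Operational
\W independence implies \W independence in the product sense if one algebra
is injective (Proposition \ref{main}) or if $\cN_1\vee\cN_2$ is a factor
(Proposition \ref{exact}). We do not know whether it does so for every
commuting pair on a separable Hilbert space.

\section{Approximate independence and the split property}\label{split}

A commuting pair is {\em split} if a type I factor lies between $\cN_1$ and
$\cN_2'$. For type III factors on a separable Hilbert space this is
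equivalent to \W independence in the product sense \cite{DL}. So if one of
the factors is injective, the defect is $0$ for split pairs and $1$ for all
others.

When there is no normal product state, the value $1$ is attained by a
particularly simple task: prepare one system and leave the other alone.

\begin{Proposition}\label{tradeoff}
Let $\cN_1,\cN_2$ be commuting factors on a separable Hilbert space, with
$\cN_1$ injective, and suppose that $\cN_1\vee\cN_2$ has no normal product
state. Then for every normal state $\phi$ on $\cN_2$ and every channel
$T:\cN_1\vee\cN_2\to\BH$,
$$D(T|_{\cN_1},\id)+D(T|_{\cN_2},\phi(\cdot)I)\ge1 .$$
For each $\lambda\in[0,1]$ there is a channel for which the two terms equal
$1-\lambda$ and $\lambda$.
\end{Proposition}

\begin{proof}
If the sum were less than $1$, Proposition \ref{estimate} would give a
$\sigma$-normal product state $\psi$ with $\psi(z_\pi)>0$. Since $\sigma$ is
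factorial, this forces $z_\sigma\le z_\pi$. Then $\psi$ is $\pi$-normal,
contrary to assumption.

For the last statement, extend $\phi$ to a normal state $\widehat\phi$ on
$\BH$ and take $T=\lambda\,\id+(1-\lambda)\widehat\phi(\cdot)I$. The two
terms are at most $1-\lambda$ and $\lambda$, and the inequality just proved
forces equality in both.
\end{proof}

Suppose that $\cN_1,\cN_2$ are commuting type III factors which generate a
factor, and that $\cN_1$ is injective. By Propositions \ref{tradeoff} and
\ref{exact}, the pair is split as soon as a single normal state of $\cN_2$
can be prepared with an error, and a disturbance of $\cN_1$, whose sum is
less than $1$. This extends the characterization of the split property by
local preparability \cite{We,Sum90} from exact preparations to the largest
possible range of errors.

In quantum field theory the local algebras are injective under the nuclearity
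condition, and the algebras of strictly spacelike separated double cones are
then split \cite{BDF}. Their defect is $0$, however small the separation. For
tangent double cones in a large class of models, Bell's inequalities are
maximally violated in every normal state \cite{SW}. There is then no normal
product state, so the defect is $1$, and Proposition \ref{tradeoff} applies
when the algebras are factors.

The same holds for any injective factor not of type I and its commutant,
since by Proposition \ref{exact} a normal product state would make their
tensor product isomorphic to $\BH$. This covers complementary wedges whose
algebras are injective type III factors satisfying duality. In all these
situations no normal operation, even one acting on the whole system, prepares
one side and spares the other better than a random choice between resetting
everything and doing nothing.

\end{document}
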